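\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the Quantitative Fractional Helly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frankl, Jung, and Tomon proved that if a positive fraction of the $(d+1)$-tuples in a family of convex sets in $\R^d$ intersect in volume at least 1, then a positive fraction of the sets intersect in volume at least $v(d)>0$. We give a short proof of this theorem, based on the pigeonhole principle and the classical theorems of Helly, Katchalski--Liu, and John. The proof also raises $v(d)$ from the reciprocal of a tower function to $1/((d+2)d^d)$.

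With one more step, we show that $v(d)$ can be replaced by any number less than 1. This is best possible for $d\geq 2$.
\end{abstract}

\section{Introduction}

By \emph{Helly's theorem} \cite{Helly}, a finite family of convex sets in $\R^d$ has a common point whenever every $d+1$ of its members do. The \emph{Fractional Helly theorem} of Katchalski and Liu \cite{KL} weakens the assumption: if a positive fraction of the $(d+1)$-tuples intersect, then some point lies in a positive fraction of the sets. The \emph{Quantitative Volume theorem} of B\'ar\'any, Katchalski, and Pach \cite{BKP} strengthens the conclusion: if every $2d$ members intersect in volume at least 1, then the whole family intersects in volume $\Omega_d(1)$.

A \emph{Quantitative Fractional Helly theorem} (QFH) does both. It assumes that a positive fraction of the $k$-tuples intersect in volume at least 1, and finds a positive fraction of the sets that intersect in volume $\Omega_d(1)$. Such theorems were proved by Sarkar, Xue, and Sober\'on \cite{SXS} for $k=d(d+3)/2$, by Jung and Nasz\'odi \cite{JN} for $k=3d+1$, and by Jung \cite{Jung} for $k=3d$. Frankl, Jung, and Tomon \cite[Theorem 1.2]{FJT} reached the optimal value $k=d+1$, with a volume bound that is the reciprocal of a tower of height $O(d)$. We give a short proof of their theorem, in the following form.

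\begin{theorem}\label{thm:main}
Let $d$ be a positive integer and let $v(d)=\frac{1}{(d+2)d^d}$. For every $\alpha\in(0,1)$ there is $\beta=\beta(d,\alpha)>0$ with the following property. If $\cF$ is a family of $n\geq d+1$ convex sets in $\R^d$, and at least $\alpha\binom{n}{d+1}$ of its $(d+1)$-tuples intersect in volume at least $1$, then at least $\beta n$ members of $\cF$ intersect in volume at least $v(d)$.
\end{theorem}

The proof in \cite{FJT} first derives QFH for $(2d)$-tuples from the Quantitative Volume theorem. It then proves a weak colorful theorem in $d+1$ rounds. In each round, one color class is cut along a hyperplane arrangement and the others are thinned out by a hypergraph Ramsey theorem, until the Colorful Helly theorem applies. Our proof uses none of these four theorems, and it has no cutting rounds. Its core is a covering lemma (Lemma \ref{lemma:cover}) about arbitrary sets and halfspaces, proved by the pigeonhole principle. The lemma does not mention volume, so the size of its constant affects $\beta$ but not $v(d)$. Our $\beta$ is polynomial in $\alpha$, with an exponent that is a tower of height $O(d)$.

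Several ideas come from earlier work. Passing from $(d+1)$-tuples to larger tuples through complete multipartite hypergraphs is the strategy of B\'ar\'any and Matou\v{s}ek \cite{BM} for convex lattice sets. It was brought to the volume problem in \cite{FJT}, along with the idea of enclosing small intersections in small polytopes. Reaching a contradiction from $d+1$ halfspaces with a complete Venn diagram is the last step of Holmsen and Pat\'akov\'a \cite{HP}, who extend \cite{BM} to separable convexity spaces. Our use of the pigeonhole principle is that of Shelah's cube lemma \cite{Shelah}, and viewing ellipsoids as points of a higher dimensional space follows \cite{SXS}. What we add is the covering lemma, with its exchange argument.

\subsection{Arbitrarily small loss of volume}

Rolnick and Sober\'on \cite{RS} obtained fractional theorems with volume $1-\varepsilon$, for tuples whose size depends on $\varepsilon$. A second application of the covering lemma shows that $(d+1)$-tuples are enough.

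\begin{theorem}\label{thm:sharp}
For every $\varepsilon\in(0,1)$, Theorem \ref{thm:main} holds with $1-\varepsilon$ in place of $v(d)$, for some $\beta=\beta(d,\alpha,\varepsilon)>0$.
\end{theorem}

One cannot take $\varepsilon=0$ if $d\geq 2$. Choose $n$ disjoint congruent caps of a ball, and let the $i$th set be the ball with the $i$th cap removed. After scaling, any $d+1$ of these sets intersect in volume 1, while any $d+2$ intersect in smaller volume.

\section{Preliminaries}

Families may contain repeated sets, which are counted with multiplicity. \emph{Random members} of a family are drawn uniformly and independently. Halfspaces are closed, polytopes are convex, and the empty set counts as a polytope. We begin with the three classical theorems that we use.

\begin{lemma}[Helly \cite{Helly}; Katchalski and Liu \cite{KL}]\label{lemma:helly}
Let $\cC$ be a family of $n$ convex sets in $\R^D$.
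\begin{enumerate}
\item[(i)] If $\cC$ has no common point, then some subfamily of size at most $D+1$ has no common point.
\item[(ii)] If $D+1$ random members of $\cC$ have a common point with probability at least $\gamma$, then some point lies in at least $\gamma n/(D+1)$ members of $\cC$.
\end{enumerate}
\end{lemma}

Part (ii) is usually stated for $D+1$ distinct members, see \cite[Section 8.1]{Mat}. The form above follows by taking $N$ copies of each set and letting $N\to\infty$.

\begin{lemma}[John \cite{John}]\label{lemma:john}
Every convex body $K\subset\R^d$ contains an ellipsoid whose dilate by the factor $d$ about its center contains $K$. In particular, a convex set of volume greater than $d^dv$ contains an ellipsoid of volume $v$.
\end{lemma}

Throughout the paper, $s=d(d+3)/2+1$. Say that a family is \emph{$v$-rich} if its intersection contains an ellipsoid of volume $v$. The next lemma is a known consequence of the previous two, see \cite{SXS}.

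\begin{lemma}[Helly theorems for ellipsoids]\label{lemma:ellipsoid}
Let $v>0$.
\begin{enumerate}
\item[(i)] If a finite family $S$ of polytopes in $\R^d$ is not $v$-rich, then there are at most $s$ halfspaces, each containing a member of $S$, whose intersection has volume at most $d^dv$.
\item[(ii)] Let $\cF$ be a family of $n$ convex sets in $\R^d$. If $s$ random members of $\cF$ form a $v$-rich family with probability at least $\gamma$, then $\cF$ has a $v$-rich subfamily of size at least $\gamma n/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each ellipsoid as $AB+b$, where $B$ is the unit ball and $A$ is symmetric and positive definite, and identify it with the point $(A,b)\in\R^{s-1}$. For a convex set $K$, let $\widehat K\subset\R^{s-1}$ be the set of ellipsoids in $K$ of volume at least $v$. This set is convex, as $K$ is convex and $\log\det A$ is concave. A family is $v$-rich if and only if the corresponding sets $\widehat K$ have a common point, so (ii) is Lemma \ref{lemma:helly}(ii). For (i), write each member of $S$ as an intersection of finitely many halfspaces. By Lemma \ref{lemma:helly}(i), at most $s$ of all these halfspaces already form a family that is not $v$-rich. Now apply Lemma \ref{lemma:john} to their intersection.
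\end{proof}

We close with two standard facts, and include their proofs.

\begin{lemma}\label{lemma:venn}
For any halfspaces $H_1,\dots,H_{d+1}$ in $\R^d$, there is $I\subset[d+1]$ such that no point lies in $H_i$ precisely for the indices $i\in I$.
\end{lemma}

\begin{proof}
Let $H_i=\{f_i\geq 0\}$ with $f_i$ affine. The linear parts of the $f_i$ are dependent, so some combination $\sum\lambda_if_i$ is a constant $c$, with $J=\{i:\lambda_i>0\}$ nonempty. A point realizing $I=J$ gives $c\geq 0$, and a point realizing $I=[d+1]\setminus J$ gives $c<0$.
\end{proof}

\begin{lemma}\label{lemma:box}
Let $V$ be a finite set and let $G\subset V^h$ have size at least $p|V|^h$. If $X_1,\dots,X_h$ are independent lists of $m$ random members of $V$, then $X_1\times\dots\times X_h\subset G$ with probability at least $p^{m^h}$.
\end{lemma}

\begin{proof}
Start with lists of length 1, and extend them to length $m$ one list at a time. Conditioned on the other lists, extending $X_i$ changes the probability of the event from some $\rho$ to $\rho^m$. By Jensen's inequality, $\mathbb{E}\rho^m\geq(\mathbb{E}\rho)^m$.
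\end{proof}

\section{QFH for \texorpdfstring{$(d+1)$}{(d+1)}-tuples}

This section contains the proof of Theorem \ref{thm:main}. By Lemma \ref{lemma:ellipsoid}(ii), it is enough to find many rich $s$-tuples. By Lemma \ref{lemma:ellipsoid}(i), a tuple that is not rich comes with a few halfspaces whose intersection is small. The following lemma shows that $d+1$ of these small intersections cover the intersection of some \emph{colorful selection}, that is, of one set from each of $d+1$ given families.

\begin{lemma}[Covering lemma]\label{lemma:cover}
For all positive integers $d,k$ there is $m=m(d,k)$ with the following property. Let $\cF_1,\dots,\cF_{d+1}$ be families of $m$ sets in $\R^d$. Suppose that every $k$-tuple $S$ within one of these families is assigned a family $\cH(S)$ of at most $k$ halfspaces, each containing a member of $S$, and let $P(S)=\bigcap_{H\in\cH(S)}H$. Then there are $k$-tuples $S_i\subset\cF_i$, $i\in[d+1]$, such that
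$$K_1\cap\dots\cap K_{d+1}\subset P(S_1)\cup\dots\cup P(S_{d+1})\qquad\text{for all }K_1\in S_1,\dots,K_{d+1}\in S_{d+1}.$$
\end{lemma}

\begin{proof}
For $i=1,\dots,d+1$, define recursively
$$t_i=2k\Big(d+\sum_{j<i}\binom{m_j}{k}\Big)\qquad\text{and}\qquad m_i=k\cdot 2^{2^{t_i}}.$$
Let $m=m_{d+1}$, and discard sets so that $|\cF_i|=m_i$. Write $\cO(S)=S\cup\cH(S)$, which is a family of at most $2k$ sets.

We choose $S_{d+1},S_d,\dots,S_1$ in this order. To choose $S_i$, collect the members of $\cO(S_j)$ for all $j>i$, and the members of $\cO(S)$ for \emph{all} $k$-tuples $S\subset\cF_j$ with $j<i$. These are at most $t_i$ sets, so their Venn diagram partitions $\R^d$ into at most $2^{t_i}$ cells. By the pigeonhole principle, some $k$ members of $\cF_i$ meet exactly the same cells. Let these form $S_i$. Whatever is chosen later, our collection includes $\cO(S_j)$ for every $j\neq i$. Hence the tuples have the following \emph{exchange property}.
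\begin{quote}
If $K,K'\in S_i$ and $x\in K$, then there is $x'\in K'$ that lies in exactly the same members of $\cO(S_j)$ as $x$, for every $j\neq i$.
\end{quote}

Suppose that $K_i\in S_i$ for $i\in[d+1]$, and that some $x\in K_1\cap\dots\cap K_{d+1}$ lies in no $P(S_i)$. For each $i$, choose $H_i\in\cH(S_i)$ with $x\notin H_i$, and $K_i'\in S_i$ with $K_i'\subset H_i$. We construct, for every $I\subset[d+1]$, a point $x_I$ such that
$$x_I\in H_i\ \text{ for } i\in I\qquad\text{and}\qquad x_I\in K_i\setminus H_i\ \text{ for } i\notin I.$$
Take $x_\emptyset=x$. Given $x_I$ and $i\notin I$, the exchange property moves $x_I\in K_i$ to a point of $K_i'\subset H_i$, without changing its membership in $K_j$ or $H_j$ for any $j\neq i$. This point serves as $x_{I\cup\{i\}}$. The points $x_I$ contradict Lemma \ref{lemma:venn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w\in(0,1)$, and call a sequence of $d+1$ sets \emph{good} if its intersection has volume greater than $w$. For each $(d+1)$-tuple of $\cF$ that intersects in volume at least 1, fix a polytope of volume greater than $w$ in the intersection. Replace each member of $\cF$ by the convex hull of the fixed polytopes that it contains. The sets only shrink, so we may assume that $\cF$ consists of polytopes, and that $d+1$ random members are good with probability at least
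$$\alpha\binom{n}{d+1}\frac{(d+1)!}{n^{d+1}}\geq \alpha e^{-d-1}=:p.$$

Now take $w=\frac{d+1}{d+2}$, $v=v(d)$, and $m=m(d,s)$. Let $\cF_1,\dots,\cF_{d+1}$ be independent lists of $m$ random members of $\cF$. By Lemma \ref{lemma:box}, with probability at least $q=p^{m^{d+1}}$, all colorful selections are good. Whenever this happens, some $\cF_i$ contains a $v$-rich $s$-tuple. Indeed, otherwise Lemma \ref{lemma:ellipsoid}(i) assigns to each $s$-tuple $S\subset\cF_i$ a family $\cH(S)$ with $\vol(P(S))\leq d^dv$. Lemma \ref{lemma:cover} then gives a colorful selection whose intersection has volume at most $(d+1)d^dv=w$, a contradiction.

The lists contain at most $(d+1)m^s$ tuples of size $s$. By the union bound, $s$ random members of $\cF$ are $v$-rich with probability at least $q/((d+1)m^s)$. Lemma \ref{lemma:ellipsoid}(ii) completes the proof, with $\beta=q/(s(d+1)m^s)$.
\end{proof}

\section{QFH with volume \texorpdfstring{$1-\varepsilon$}{1-epsilon}}

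We turn to Theorem \ref{thm:sharp}. If rich tuples are rare, the covering lemma confines many good intersections to a fixed region of bounded volume, where many of them must nearly coincide. The last step is carried out by the following lemma, a variant of a compactness argument in \cite[Section 3]{FJT}.

\begin{lemma}\label{lemma:grid}
For every $d$ and $\varepsilon\in(0,1)$ there is $N=N(d,\varepsilon)$ with the following property. For every convex body $P\subset\R^d$ of volume at most $d^d$, there are at most $N$ convex sets of volume at least $1-\varepsilon$ such that every polytope $L$ with
$$1-\frac{\varepsilon}{2}\leq\vol(L)\leq(d+1)d^d\qquad\text{and}\qquad\vol(L\cap P)\geq\frac{1}{2d+2}$$
contains one of them.
\end{lemma}

\begin{proof}
The radii $R_0,r,R$ below depend only on $d$. By Lemma \ref{lemma:john}, after a volume preserving affine map, $P\subset R_0B$, where $B$ is the unit ball. By the same lemma, $L\cap P$ contains an ellipsoid of volume $\Omega_d(1)$. Its semiaxes are at most $R_0$, so it contains a ball of radius $r>0$. The convex hull of this ball and any point of $L$ has volume at most $(d+1)d^d$, which forces $L\subset RB$.

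Let $L'$ be the convex hull of $L\cap\eta\mathbb{Z}^d$. Every point of $L\setminus L'$ is within distance $\eta\sqrt d$ of the boundary of $L$. Hence $\vol(L\setminus L')$ is at most $\eta\sqrt d$ times the surface area of $L$, which in turn is at most that of $RB$. For sufficiently small $\eta=\eta(d,\varepsilon)$, we get $\vol(L')\geq 1-\varepsilon$. As $L'$ is determined by a subset of $RB\cap\eta\mathbb{Z}^d$, the number of possible sets $L'$ is bounded in terms of $d$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply the first paragraph of the proof of Theorem \ref{thm:main} with $w=1-\varepsilon/2$. Let $m=m(d,s+1)$ and $q=p^{m^{d+1}}$. We may assume that $s$ random members of $\cF$ are $1$-rich with probability less than $q/(2(d+1)m^s)$, since otherwise Lemma \ref{lemma:ellipsoid}(ii) finishes the proof. For each $T\in\cF^s$ that is not $1$-rich, fix a family $\cH(T)$ of halfspaces given by Lemma \ref{lemma:ellipsoid}(i). Their intersection $P(T)$ has volume at most $d^d$.

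Let $\cF_1,\dots,\cF_{d+1}$ be independent lists of $m$ random members of $\cF$. With probability at least $q/2$, all colorful selections are good and no list contains a $1$-rich $s$-tuple. In this case, write each $(s+1)$-tuple $S\subset\cF_i$, in the order of drawing, as $(T,K)$ with $T\in\cF^s$, and put $\cH(S)=\cH(T)$. Lemma \ref{lemma:cover} gives tuples $(T_i,K_i)$ in $\cF_i$, $i\in[d+1]$, such that
\begin{equation}\label{eq:event}
\text{no $T_i$ is $1$-rich,}\qquad (K_1,\dots,K_{d+1})\text{ is good,}\qquad\text{and}\qquad \bigcap_{i=1}^{d+1}K_i\subset\bigcup_{i=1}^{d+1}P(T_i).
\end{equation}
There are at most $m^{(s+1)(d+1)}$ choices for the positions of these tuples in the lists. Therefore, if all the $T_i\in\cF^s$ and $K_i\in\cF$ are drawn uniformly and independently, then \eqref{eq:event} holds with probability at least $\gamma=q/(2m^{(s+1)(d+1)})$. Fix $T_1,\dots,T_{d+1}$ for which the conditional probability is at least $\gamma$.

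At least $\gamma n$ members $K$ of $\cF$ now occur as $K_1$ in a solution of \eqref{eq:event}. Each of them contains a polytope $L_K\subset\bigcup_iP(T_i)$ with $1-\varepsilon/2<\vol(L_K)\leq(d+1)d^d$. By the pigeonhole principle, there is an $i$ such that $\vol(L_K\cap P(T_i))\geq 1/(2d+2)$ for at least $\gamma n/(d+1)$ of these sets $K$. The closed convex set $P(T_i)$ has finite positive volume, so it is a convex body. By Lemma \ref{lemma:grid}, at least $\gamma n/((d+1)N)$ members of $\cF$ contain a common set of volume at least $1-\varepsilon$.
\end{proof}

\end{document}
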